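\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}

\title[Push-up in generalized Lorentzian products]{An explicit proof of push-up in generalized Lorentzian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soultanis proved that the generalized Lorentzian product of an interval and a metric space has the push-up property, and is a Lorentzian length space, when its data are log-Lipschitz in time. The original proof rests on the Carath\'eodory theory of ODE's and a shooting argument. We replace these by one explicit formula, which turns a causal curve of positive length into a time-like curve and is checked by differentiating once.

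The same formula gives the lower semicontinuity of the time separation. It also shows that the product is always a regular Lorentzian length space, which was left open in the original paper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and outline of results}

In a smooth spacetime, two points joined by a causal curve of positive length are also joined by a time-like curve. This \emph{push-up principle} is built into the Lorentzian length spaces of Kunzinger--S\"amann \cite{KS}, so it has to be verified in every example. It holds for Lipschitz Lorentzian metrics \cite{CG} and for warped products over length spaces \cite[Proposition 3.22]{AGKS}. For continuous metrics it can fail, and chronological futures need not even be open \cite{CG,GKSS}.

Soultanis \cite{Sou} introduced a version of the metric $-h^2\ud s^2+g_s$ in which the Riemannian metrics $g_s$ are replaced by distance functions. He proved that Lipschitz control in the time variable alone gives push-up, and deduced that the resulting space is a Lorentzian length space. In this article we give (1) a short elementary proof of the push-up theorem (Theorem \ref{thm:push-up}), (2) a complete derivation of the length space structure (Corollary \ref{cor:lls}), and (3) a proof of regularity under the same hypotheses (Theorem \ref{thm:regular}). No result of \cite{Sou} is used. We do not discuss the parts of \cite{Sou} on global hyperbolicity and Ricci curvature.

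\subsection{Generalized Lorentzian product}\label{sec:product}

The setting is that of \cite{Sou}. We are given an open interval $I$, a locally compact space $X$, a continuous function $h:I\times X\to(0,\infty)$, and metrics $\mathcal F=\{d_s\}_{s\in I}$ on $X$. The length metric induced by each $d_s$ is required to generate the topology of $X$. We assume throughout that for all compact $J\subset I$ and $K\subset X$ there are $C_0,r_0>0$ such that, for $s,s'\in J$ and $x,x'\in K$,
\begin{align}
\Big|\log\frac{d_s(x,x')}{d_{s'}(x,x')}\Big|&\le C_0|s-s'|\quad\text{if }x\ne x'\text{ and }\inf_{\sigma\in J}d_\sigma(x,x')<r_0,\label{eq:lip}\\
|h(s,x)-h(s',x)|&\le C_0|s-s'|.\label{eq:lip-h}
\end{align}

Write $Y=I\times X$. An absolutely continuous curve $\beta$ in $X$ has a metric speed $|\beta_t'|_{d_s}$ for each $s$, and its \emph{generalized metric speed} is
\[
v_\beta(s,t)=\limsup_{r\to0}\frac1r\int_t^{t+r}|\beta'_\sigma|_{d_s}\,\ud\sigma .
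\]
Let $\gamma=(\alpha,\beta)$ be an absolutely continuous curve in $Y$, defined on a compact interval, with $\alpha'>0$ a.e. Put
\[
|\tau_\gamma'|^2(t)=h(\gamma_t)^2\alpha'(t)^2-v_\beta(\alpha_t,t)^2 .
\]
The curve is \emph{causal} if this quantity is non-negative a.e., and \emph{time-like} if it is positive a.e. For example, the \emph{vertical} segments $t\mapsto(t,x)$ are time-like. A causal curve has Lorentzian length $\tau(\gamma)=\int|\tau_\gamma'|\,\ud t<\infty$.

We write $p<q$ (resp.\ $p\ll q$) if a causal (resp.\ time-like) curve runs from $p$ to $q$, and $p\le q$ if $p<q$ or $p=q$. The time separation $\tau(p,q)$ is the supremum of the lengths of causal curves from $p$ to $q$, with $\sup\varnothing=0$. A curve attaining it is \emph{maximizing}. Concatenation shows that the relations are transitive and that
\begin{equation}\label{eq:reverse}
\tau(p,q)+\tau(q,r)\le\tau(p,r)\quad\text{whenever }p\le q\le r.
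\end{equation}
The structure $(Y,\le,\ll,\tau)$ is the \emph{generalized Lorentzian product} $hI\times_{\mathcal F}X$.

\subsection{Push-up and Lorentzian length spaces}

The following two statements are \cite[Theorem 1.3 and Corollary 1.4]{Sou}.

\begin{thm}\label{thm:push-up}
Assume \eqref{eq:lip} and \eqref{eq:lip-h}. Then $p\ll q$ if and only if $\tau(p,q)>0$. In particular $hI\times_{\mathcal F}X$ has the push-up property: each of $p\le q\ll r$ and $p\ll q\le r$ implies $p\ll r$.
\end{thm}

\begin{cor}\label{cor:lls}
Under the same assumptions, $hI\times_{\mathcal F}X$ is a Lorentzian length space.
\end{cor}

As in \cite[Proposition 5.1]{Sou}, we keep the spatial part $\beta$ of a causal curve and change only its time coordinate. There, the new time coordinate solves a nonlinear ODE with a parameter, and the parameter is tuned so that the correct endpoint is reached. This needs existence, uniqueness, continuous dependence and a comparison theorem for Carath\'eodory equations. The openness of $\ll$ then needs a second perturbation argument.

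We instead write the new curve down. Let $\delta=\alpha'-v_\beta(\alpha_t,t)/h(\gamma_t)$ be the \emph{slack} of a causal curve $\gamma:[0,1]\to Y$ of positive length. For suitable constants $C$ and $M$, and small $\eps>0$, the curve
\begin{equation}\label{eq:formula}
\gamma_\eps=\big(\alpha+\eps\sinh(2Cz),\,\beta\big),\qquad z(t)=1+\alpha_t-\alpha_0-M\int_0^t\delta,
\end{equation}
is time-like, starts above $\gamma_0$, and ends below $\gamma_1$. Where $\gamma$ is null, $z$ advances at the same rate as $\alpha$, and $\sinh'>|\sinh|$ absorbs the Lipschitz error whichever sign $z$ has. Where $\gamma$ has slack, $z$ is wound back, at a cost of only $O(\eps)\delta$.

Perturbing a causal curve in the time direction is the method of Chru\'sciel--Grant \cite[Lemma 1.15]{CG} for Lipschitz metrics; see also \cite{Ling}. Their perturbation fixes one endpoint and lets the other drift to the future. The second endpoint is then recovered by a separate local argument, for instance near a point with time-like tangent as in \cite{GL}. What we contribute is the function $z$, which controls both ends at once. No localization is needed, and no subinterval on which the curve is time-like.

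\subsection{Regularity}

Regularity asks that maximizing curves of positive length have no null part. For Lipschitz Lorentzian metrics it was proved by Graf--Ling \cite{GL} and sharpened by Lange--Lytchak--S\"amann \cite{LLS}. In \cite[Theorem 1.6]{Sou} it is obtained, by reduction to that case, when the $d_s$ are conformal to a fixed metric and both $h$ and the conformal factor are locally Lipschitz in time and space. Whether \eqref{eq:lip} and \eqref{eq:lip-h} suffice is raised as a question in \cite[Section 1.4]{Sou}. They do.

\begin{thm}\label{thm:regular}
Assume \eqref{eq:lip} and \eqref{eq:lip-h}. Then every maximizing causal curve of positive length is time-like, and the Lorentzian length space $hI\times_{\mathcal F}X$ is regular.
\end{thm}

The proof plays a gain of order $\sqrt\eps$ on the null part of the curve against a loss of order $\eps$. This idea is due to Graf--Ling \cite{GL}; we apply it to the curves \eqref{eq:formula}.

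\subsection*{Organization of the paper}

Section \ref{sec:background} records the hypotheses in terms of speeds and recalls the axioms to be checked. Theorem \ref{thm:push-up} is proved in Section \ref{sec:push-up}, using only Lemma \ref{lem:speed}(1). Corollary \ref{cor:lls} and Theorem \ref{thm:regular} are proved in Section \ref{sec:lls}.

\section{Background}\label{sec:background}

\subsection{Generalized metric speed}

We use the following standard facts; see \cite[Theorem 1.1.2]{AGS} and \cite[Chapter 2]{BBI}. The metric speed of an absolutely continuous curve exists a.e., and its integral is the length of the curve. Absolute continuity and speed do not change when a metric is replaced by its induced length metric.

In particular, a curve $\beta$ that is absolutely continuous for one $d_s$ is continuous in $X$ and has compact image. So \eqref{eq:lip} applies to $x=\beta_t$ and $x'=\beta_{t'}$ when $|t-t'|$ is small, and $\beta$ is absolutely continuous for every $d_s$. Set
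\[
f_\beta(s,t)=\frac{v_\beta(s,t)}{h(s,\beta_t)}.
\]

\begin{lemma}\label{lem:speed}
Let $J\subset I$ be a compact interval and $K\subset X$ a compact set. There is $C\ge1$ such that the following hold for every absolutely continuous curve $\beta$ in $K$ and a.e.\ $t$.
\begin{itemize}
\item[(1)] Each of the functions $g=v_\beta(\cdot,t)$, $h(\cdot,\beta_t)$, $f_\beta(\cdot,t)$ satisfies
\[
|g(s)-g(s')|\le C|s-s'|\,g(s'),\qquad s,s'\in J.
\]
\item[(2)] $v_\beta(s,t)=\lim_{r\to0}d_s(\beta_t,\beta_{t+r})/|r|$ for all $s\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:lip} we have $|\beta'|_{d_s}\le e^{C_0|s-s'|}|\beta'|_{d_{s'}}$ a.e. Averaging gives $v_\beta(s,t)\le e^{C_0|s-s'|}v_\beta(s',t)$ for all $t$ and all $s,s'\in J$. In particular $v_\beta(\cdot,t)$ is finite for a.e.\ $t$. By \eqref{eq:lip-h}, $\log h$ is Lipschitz in $s$ on $J\times K$. Hence all three functions satisfy $g(s)\le e^{A|s-s'|}g(s')$ for some $A=A(J,K)$, and (1) holds with $C=1+Ae^{A|J|}$.

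By the Lebesgue differentiation theorem, for a.e.\ $t$ the identity in (2) holds for all $s$ in a countable dense subset of $J$. It extends to all $s\in J$ by (1) and \eqref{eq:lip}.
\end{proof}

For $\gamma=(\alpha,\beta)$ with $\alpha'>0$ a.e., the slack $\delta_\gamma(t)=\alpha'(t)-f_\beta(\alpha_t,t)$ satisfies
\begin{equation}\label{eq:factor}
|\tau_\gamma'|^2=h(\gamma_t)^2\,\big(\alpha'+f_\beta(\alpha_t,t)\big)\,\delta_\gamma .
\end{equation}
So $\gamma$ is causal when $\delta_\gamma\ge0$ a.e., and time-like when $\delta_\gamma>0$ a.e. A causal curve has $0\le\delta_\gamma\le\alpha'$, and it has positive length exactly when $\int\delta_\gamma>0$.

\subsection{Lorentzian length spaces}\label{sec:axioms}

This subsection is needed only in Section \ref{sec:lls}. Fix $s_0\in I$ and let $d$ be the length metric induced by $d_{s_0}$. Give $Y$ the metric $|s-s'|+d(x,x')$, truncated at $1$ if $d$ takes infinite values. The length metric on $Y$ used in \cite{Sou} has a comparable length element on compact sets. The two are therefore locally bi-Lipschitz equivalent, and nothing below depends on the choice.

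The relations are transitive, $\ll$ is contained in $\le$, and \eqref{eq:reverse} holds. So $Y$ is a \emph{Lorentzian pre-length space} \cite[Definition 2.8]{KS} provided that $\tau$ is lower semicontinuous and is positive exactly on $\ll$. Write $I^+(p)=\{q:p\ll q\}$ and $I^-(p)=\{q:q\ll p\}$.

The causal curves of \cite{KS} are defined through the relations, so we give them a different name. A \emph{$\le$-curve} is a locally Lipschitz curve $\sigma$, constant on no subinterval, with $\sigma_t\le\sigma_{t'}$ for $t<t'$. A \emph{$\ll$-curve} is defined likewise. The length $L_\tau(\sigma)$ is the infimum of $\sum_i\tau(\sigma_{t_{i-1}},\sigma_{t_i})$ over all partitions of the domain.

A Lorentzian pre-length space is a \emph{Lorentzian length space} \cite[Definition 3.22]{KS} if it satisfies the following.
\begin{itemize}
\item[(i)] Points $p<q$ are joined by a $\le$-curve, and points $p\ll q$ by a $\ll$-curve.
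\item[(ii)] For $p<q$, $\tau(p,q)$ is the supremum of $L_\tau$ over $\le$-curves from $p$ to $q$.
\item[(iii)] It is locally causally closed and localizable.
\end{itemize}
For (iii) it is enough that every point has an open neighbourhood $U$ such that
\begin{itemize}
\item[(a)] $\le$ is closed in $\overline U\times\overline U$, and $\tau$ is bounded and continuous on $U\times U$;
\item[(b)] any $p<q$ in $U$ are joined by a $\le$-curve in $U$ with $L_\tau=\tau(p,q)$;
\item[(c)] the $\le$-curves in $U$ have uniformly bounded metric length, and both $I^+(p)$ and $I^-(p)$ meet $U$ for each $p\in U$.
\end{itemize}
Indeed, $\tau|_{U\times U}$ then serves as the local time separation, both in \cite[Definition 3.16]{KS} and in \cite[Section 2.2]{Sou}. The space is \emph{regular} if, in addition,
\begin{itemize}
\item[(d)] every $\le$-curve $\sigma$ in $U$ from $p$ to $q$ with $L_\tau(\sigma)=\tau(p,q)>0$ is a $\ll$-curve.
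\end{itemize}

\section{Modifying causal curves}

\subsection{The push-up property}\label{sec:push-up}

\begin{prop}\label{prop:modify}
Let $\gamma=(\alpha,\beta):[0,1]\to Y$ be causal with $\tau(\gamma)>0$. There are $B>0$ and an absolutely continuous function $u$ with $u(0)>0>u(1)$ such that $\gamma_\eps=(\alpha+\eps u,\beta)$ is a time-like curve whenever $0<\eps<1/B$.
\end{prop}

\begin{proof}
Write $\delta=\delta_\gamma$ and $J=[\alpha_0,\alpha_1]$. Let $C$ be given by Lemma \ref{lem:speed} for $J$ and the image of $\beta$. Since $\int_0^1\delta>0$, we may define
\[
M=\frac{2+\alpha_1-\alpha_0}{\int_0^1\delta},\qquad
z(t)=1+\alpha_t-\alpha_0-M\int_0^t\delta,\qquad
u=\sinh(2Cz).
\]
Then $z(0)=1$ and $z(1)=-1$, so $u(0)>0>u(1)$. Put $B=2CM\max\cosh(2Cz)$. As $2\cosh\ge|\sinh|+1$ and $C\ge1$, we have a.e.
\begin{equation}\label{eq:u}
u'=2C\cosh(2Cz)\,(\alpha'-M\delta)\ge(C|u|+1)\,\alpha'-B\delta .
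\end{equation}

Let $0<\eps<1/B$ and $y=\alpha+\eps u$. By \eqref{eq:u} and $\delta\le\alpha'$,
\begin{equation}\label{eq:y}
y'\ge(1-B\eps)\,\alpha'>0 .
\end{equation}
Since also $y_0>\alpha_0$ and $y_1<\alpha_1$, the function $y$ takes values in $J$. Lemma \ref{lem:speed}(1) and $f_\beta(\alpha_t,t)\le\alpha'$ give $f_\beta(y_t,t)\le f_\beta(\alpha_t,t)+C\eps|u|\alpha'$. Using \eqref{eq:u} again,
\begin{equation}\label{eq:slack}
\delta_{\gamma_\eps}\ge\delta+\eps\big(u'-C|u|\alpha'\big)\ge(1-B\eps)\,\delta+\eps\alpha'>0\quad\text{a.e.}
\end{equation}
Thus $\gamma_\eps$ is time-like.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:push-up}]
If $p\ll q$, then $\tau(p,q)>0$ by definition. Conversely, suppose $\tau(p,q)>0$, and apply Proposition \ref{prop:modify} to a causal curve of positive length from $p$ to $q$. The curve $\gamma_\eps$ starts vertically above $p$ and ends vertically below $q$. Vertical segments are time-like, so
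\[
p\ll\gamma_\eps(0)\ll\gamma_\eps(1)\ll q .
\]
Finally, if $p\le q\ll r$ or $p\ll q\le r$, then $\tau(p,r)>0$ by \eqref{eq:reverse}, and hence $p\ll r$.
\end{proof}

\subsection{Length of the modified curves}

\begin{lemma}\label{lem:length}
For the curves constructed in Proposition \ref{prop:modify}, and $N=\{t:\delta_\gamma(t)=0\}$,
\[
\tau(\gamma_\eps)\ge(1-B\eps)^2\Big(\tau(\gamma)+\sqrt\eps\int_Nh(\gamma_t)\alpha'(t)\,\ud t\Big).
\]
\end{lemma}

\begin{proof}
Put $\kappa=1-B\eps$. Since $\int_0^1\delta\le\alpha_1-\alpha_0$, we have $M\ge1$ and so $C|u|\le B$. Lemma \ref{lem:speed}(1) then gives $h(y_t,\beta_t)\ge\kappa h(\gamma_t)$ and $f_\beta(y_t,t)\ge\kappa f_\beta(\alpha_t,t)$. By \eqref{eq:y} and \eqref{eq:slack}, also $y'\ge\kappa\alpha'$ and $\delta_{\gamma_\eps}\ge\kappa(\delta+\eps\alpha')$. Substituting these four bounds into \eqref{eq:factor} yields
\[
|\tau_{\gamma_\eps}'|^2\ge\kappa^4\big(|\tau_\gamma'|^2+\eps\,h(\gamma_t)^2\alpha'(t)^2\big).
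\]
Take square roots and integrate separately over $N$ and its complement.
\end{proof}

\section{Lorentzian length space structure of $hI\times_{\mathcal F}X$}\label{sec:lls}

What remains consists of standard local arguments, which we include for completeness.

\subsection{Causal curves near a point}

Every causal curve $(\alpha,\beta)$ can be reparametrized as a \emph{graph} $t\mapsto(t,\tilde\beta_t)$ without changing its length or causal character. Indeed, an increasing absolutely continuous function with a.e.\ positive derivative has an absolutely continuous inverse \cite[p.~271]{Nat}. So $\tilde\beta=\beta\circ\alpha^{-1}$ is absolutely continuous, and $\alpha$ and $\alpha^{-1}$ preserve null sets. By Lemma \ref{lem:speed}(2), $v_\beta(\alpha_t,t)=v_{\tilde\beta}(\alpha_t,\alpha_t)\,\alpha'(t)$ a.e., and the claim follows by a change of variables.

Let $J\subset I$ and $K\subset X$ be compact. Applying Lemma \ref{lem:speed} on an interval containing $J$ and $s_0$, we find $\Lambda\ge1$ such that all absolutely continuous curves $\beta$ in $K$ satisfy
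\begin{equation}\label{eq:compare}
\Lambda^{-1}|\beta_t'|_d\le f_\beta(s,t)\le\Lambda|\beta_t'|_d\quad\text{for a.e.\ $t$ and all }s\in J.
\end{equation}
In particular the spatial part of a causal graph in $J\times K$ is $\Lambda$-Lipschitz. So causal graphs are $\le$-curves, and time-like graphs are $\ll$-curves. Directly from the definitions, a causal graph $\gamma$ from $p$ to $q$ satisfies
\begin{equation}\label{eq:sandwich}
\tau(\gamma)\le L_\tau(\gamma)\le\tau(p,q).
\end{equation}

Now fix $(t_0,x_0)\in Y$. Choose $R>0$ so that the closed $d$-ball $K=\overline B(x_0,2R)$ is compact, and set $W=\overline B(x_0,R)$. Take $\Lambda$ as in \eqref{eq:compare} for $K$ and a compact neighbourhood of $t_0$. Inside that neighbourhood choose $J=[t_0-\eta,t_0+\eta]$ with $\eta>0$ and $2\Lambda\eta<R$.

\begin{lemma}\label{lem:local}
Let $p=(a,x)$ and $q=(b,x')$, with $a,b\in J$ and $x\in W$.
\begin{itemize}
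\item[(1)] Every causal graph from $p$ to $q$ lies in $J\times K$. Hence $p\le q$ implies $d(x,x')\le\Lambda(b-a)$.
\item[(2)] If $\Lambda d(x,x')<b-a$, then $p\ll q$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) While the spatial part of the graph stays in $K$ it is $\Lambda$-Lipschitz, so it travels at most $2\Lambda\eta<R$. It therefore never reaches distance $2R$ from $x_0$.

(2) Join $x$ to $x'$ by a curve $\beta:[a,b]\to X$ of constant speed less than $1/\Lambda$. Its length is less than $R$, so it lies in $K$. By \eqref{eq:compare} its graph is time-like.
\end{proof}

Part (2), applied around each point, and transitivity show that for all $x\in X$ and $s<s'$ in $I$,
\begin{equation}\label{eq:vertical}
(s,x)\in\operatorname{int}I^-((s',x))\quad\text{and}\quad(s',x)\in\operatorname{int}I^+((s,x)).
\end{equation}

In the next proof, the accumulated length of a curve is treated as an extra coordinate. We learned this device from Minguzzi \cite{Min}.

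\begin{lemma}\label{lem:limit}
On $(J\times W)^2$ the relation $\le$ is closed, and $\tau$ is bounded and upper semicontinuous. Any $p<q$ in $J\times W$ are joined by a maximizing graph.
\end{lemma}

\begin{proof}
Let $H=\max_{J\times K}h$. Suppose $p_j\le q_j$ in $J\times W$ converge to $p$ and $q$. Denote the time coordinates by $a_j\to a$ and $b_j\to b$. Lemma \ref{lem:local}(1) gives $\tau(p_j,q_j)\le H(b_j-a_j)$, so $\tau$ is bounded. If $a=b$, the same lemma gives $p=q$, and $\tau(p_j,q_j)\to0$. If $a<b$, we find a causal graph from $p$ to $q$ of length at least $\limsup_j\tau(p_j,q_j)$. This proves all the assertions, the last one by taking constant sequences.

Pass to a subsequence along which the upper limit is a limit and $a_j<b_j$. Choose causal graphs from $p_j$ to $q_j$ of length at least $\tau(p_j,q_j)-1/j$. Extend them by vertical segments to graphs $\gamma_j=(\mathrm{id},\beta_j)$ over $J$, and put $\lambda_j(t)=\int_{t_0-\eta}^t|\tau_{\gamma_j}'|$. The curves $\beta_j$ are $\Lambda$-Lipschitz with values in $K$, and the functions $\lambda_j$ are $H$-Lipschitz. By Arzel\`a--Ascoli we may assume that $\beta_j\to\beta$ and $\lambda_j\to\lambda$ uniformly.

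For a.e.\ $\sigma$, the vector $(\lambda_j'(\sigma),v_{\beta_j}(\sigma,\sigma))\in\R^2$ has Euclidean norm $h(\gamma_j(\sigma))$. Integrate it over $[t,t+r]\subset J$. By Lemma \ref{lem:speed}, $d_t(\beta_j(t),\beta_j(t+r))\le(1+Cr)\int_t^{t+r}v_{\beta_j}(\sigma,\sigma)\,\ud\sigma$. The triangle inequality in $\R^2$ therefore gives
\[
\big(\lambda_j(t+r)-\lambda_j(t)\big)^2+\frac{d_t(\beta_j(t),\beta_j(t+r))^2}{(1+Cr)^2}\le\Big(\int_t^{t+r}h(\gamma_j(\sigma))\,\ud\sigma\Big)^2 .
\]
Let $j\to\infty$, divide by $r^2$, and let $r\to0$. By Lemma \ref{lem:speed}(2),
\[
\lambda'(t)^2+v_\beta(t,t)^2\le h(t,\beta_t)^2\quad\text{a.e.}
\]
So the graph of $\beta|_{[a,b]}$ is causal, runs from $p$ to $q$, and has length at least $\lambda(b)-\lambda(a)=\lim_j\tau(p_j,q_j)$.
\end{proof}

\subsection{The axioms of a Lorentzian length space}

\begin{proof}[Proof of Corollary \ref{cor:lls}]
Suppose $0\le c<\tau(p,q)$, and take a causal curve $\gamma$ from $p$ to $q$ with $\tau(\gamma)>c$. By Lemma \ref{lem:length}, $\tau(\gamma_\eps)>c$ for some small $\eps$. By \eqref{eq:vertical}, $p'\ll\gamma_\eps(0)$ and $\gamma_\eps(1)\ll q'$ for all $(p',q')$ near $(p,q)$. For such pairs $\tau(p',q')>c$, so $\tau$ is lower semicontinuous. Together with Theorem \ref{thm:push-up}, this shows that $Y$ is a Lorentzian pre-length space and that $\ll$ is open.

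Conditions (i) and (ii) of Section \ref{sec:axioms} follow from the graph parametrization and \eqref{eq:sandwich}. For (iii), consider the open neighbourhood
\[
U=I^+((t_0-\eta,x_0))\cap I^-((t_0+\eta,x_0))
\]
of $(t_0,x_0)$. Lemma \ref{lem:local}(1) gives $\overline U\subset J\times W$. So (a) follows from Lemma \ref{lem:limit} and lower semicontinuity. By push-up, a causal curve with endpoints in $U$ stays in $U$, so (b) follows from Lemma \ref{lem:limit} and \eqref{eq:sandwich}. By Lemma \ref{lem:local}(1), every $\le$-curve in $U$ has metric length at most $2\eta(1+\Lambda)$. Since $U$ is open, it contains a vertical segment around each of its points. This gives (c).
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\gamma$ be maximizing with $\tau(\gamma)>0$, and put $c=\int_Nh(\gamma_t)\alpha'(t)\,\ud t$, where $N=\{\delta_\gamma=0\}$. Two vertical segments complete $\gamma_\eps$ to a causal curve with the endpoints of $\gamma$. So Lemma \ref{lem:length} gives
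\[
\tau(\gamma)\ge\tau(\gamma_\eps)\ge(1-B\eps)^2\big(\tau(\gamma)+c\sqrt\eps\big)
\]
for all small $\eps>0$. This forces $c=0$. Hence $N$ has measure zero and $\gamma$ is time-like.

It remains to check (d) for the neighbourhood $U$ above. Let $\sigma$ be a $\le$-curve in $U$ from $p$ to $q$ with $L_\tau(\sigma)=\tau(p,q)>0$, and let $p'<q'$ be points on it. By the definition of $L_\tau$,
\[
\tau(p,q)\le\tau(p,p')+\tau(p',q')+\tau(q',q).
\]
Use Lemma \ref{lem:limit} to join $p$ to $p'$, $p'$ to $q'$, and $q'$ to $q$ by maximizing curves, omitting any pair of equal points. Their concatenation is maximizing and has positive length. It is therefore time-like, and $p'\ll q'$.
\end{proof}

\end{document}
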